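\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\title{\textbf{Higher differentiability below the natural exponent for general elliptic systems under sub-quadratic growth conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove second order Calder\'on--Zygmund estimates for vector valued local minimizers of
$$\int_\Omega\left[F(x,Dw)-f\cdot w\right]dx,$$
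where $F$ is convex with $p$-growth, $1<p\le2$, and has no radial structure. If the coefficients are in $W^{1,n}$, then $V_p(Du)\in W^{1,s}_\loc$ with the optimal $s<2$ for $f\in L^r$, in the whole range between the duality exponent $(p^*)'$ and the exponent of the $L^2$ theory. Below $(p^*)'$ the estimates fail. For $p=2$ this gives $W^{2,r}$ estimates, $\frac{2n}{n+2}<r<2$, for every Lipschitz and strongly monotone system. We also show that $W^{1,2}$ coefficients suffice for the weak differentiability of $V_p(Du)$ in every dimension, and we treat a priori bounded minimizers.
\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification.} 35J47; 35J70; 35B65; 49N60.}

\section{Introduction}

Let $n>2$, $N\ge1$, and let $\Omega\subset\R^n$ be open and bounded. Local minimizers $u\in W^{1,p}_\loc(\Omega,\R^N)$ of
\begin{equation}\label{energy}
\mathcal F(w,\Omega)=\int_\Omega\left[F(x,Dw)-f\cdot w\right]dx
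\end{equation}
are weak solutions of the system
\begin{equation}\label{system}
-\dv a(x,Du)=f,
\end{equation}
with $a=D_\xi F$. Only \eqref{system} will be used, so $a$ need not be a gradient. We fix $1<p\le2$ and $\mu\in[0,1]$, and assume that the Carath\'eodory map $a$ has the following properties, for a.e.\ $x$ and all $\xi,\zeta\in\R^{N\times n}$.
\begin{itemize}
\item There is $\nu>0$ such that
\begin{equation}\label{A1}
\langle a(x,\xi)-a(x,\zeta),\xi-\zeta\rangle\ge\nu\left(\mu^2+|\xi|^2+|\zeta|^2\right)^{\frac{p-2}2}|\xi-\zeta|^2.
\end{equation}
\item There is $L>0$ such that
\begin{equation}\label{A2}
|a(x,\xi)-a(x,\zeta)|\le L\left(\mu^2+|\xi|^2+|\zeta|^2\right)^{\frac{p-2}2}|\xi-\zeta|,\qquad |a(x,0)|\le L\mu^{p-1}.
\end{equation}
\item Each map $a(\cdot,\xi)$ is weakly differentiable and, for a function $g\ge0$,
\begin{equation}\label{A3}
|D_xa(x,\xi)|\le g(x)\left(\mu^2+|\xi|^2\right)^{\frac{p-1}2}.
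\end{equation}
\end{itemize}
We write $V_p(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}4}\xi$, $t^*=\frac{nt}{n-t}$, and
$$r_0=(p^*)'=\frac{np}{n(p-1)+p},\qquad r_1=\frac{np}{n(p-1)+2-p}.$$
Thus $r_0$ is the least exponent for which $f\in L^{r_0}$ makes \eqref{energy} finite on $W^{1,p}_0$.

For general systems, higher differentiability of integer order has been essentially an $L^2$ theory. Acerbi and Fusco \cite{AF} obtained $V_p(Du)\in W^{1,2}_\loc$ for autonomous integrands and $f=0$. Coefficients in $W^{1,n}$ were treated by Passarelli di Napoli \cite{P} for $p\ge2$. For $1<p<2$, Clop, Gentile and Passarelli di Napoli \cite{CGP} reach the same conclusion when $g\in L^n$ and $f\in L^{r_1}$, and show that it fails for $r<r_1$. Their pointwise condition on the coefficients implies \eqref{A3}, see \cite{Ha}. This leaves open whether a minimizer has second derivatives at all when $r_0\le r<r_1$.

The question cannot be answered by differentiating \eqref{system} and applying the linear theory. The differentiated system has merely measurable coefficients, and $L^s$ gradient estimates for such systems hold only for $s$ close to $2$, depending on $L/\nu$; see \cite{Me,AFS}. The known results away from $L^2$ use additional structure. Linear equations with $W^{1,n}$ coefficients are treated in \cite{CMR}, and planar Beltrami equations in \cite{CFMOZ}. For nonlinear scalar equations, differentiability of fractional order was proved in \cite{Mi,AKM}, and the $L^2$ estimate for $D(|Du|^{p-2}Du)$ is due to Cianchi and Maz'ya \cite{CM}; see \cite{BCDM} for systems with radial structure. The closest result to ours is the recent theorem of De Filippis, Kuusi and Mingione, described in the introduction of its sequel \cite{DKM}: for scalar autonomous equations of $p$-Laplace type, $f\in L^r$ implies $a(Du)\in W^{1,r}_\loc$ for $1<r\le2$ and slightly beyond. General systems behave differently, since their solutions may be unbounded even when $f=0$ and $F$ is smooth and uniformly convex \cite{SY}.

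Our first result shows that monotonicity alone gives the full Calder\'on--Zygmund estimate between $r_0$ and $r_1$.

\begin{thm}\label{T1}
Let $u\in W^{1,p}_\loc(\Omega,\R^N)$ be a weak solution of \eqref{system} under \eqref{A1}--\eqref{A3}, with
$$f\in L^r_\loc(\Omega),\quad r_0<r<r_1,\qquad\text{and}\qquad g\in L^n_\loc(\Omega).$$
Then $Du\in L^{(p-1)r^*}_\loc(\Omega)$ and
$$V_p(Du)\in W^{1,s}_\loc(\Omega),\qquad s=\frac{2n(p-1)r}{np-(2-p)r}\in\Big(\frac{2n}{n+2},2\Big).$$
There are $c,\varepsilon_0>0$, depending only on $n,N,p,\nu,L,r$, such that
\begin{equation}\label{est1}
\Big(\fint_Q|DV_p(Du)|^sdx\Big)^{\frac1s}\le\frac c\ell\left[\Big(\fint_{3Q}(\mu+|Du|)^pdx\Big)^{\frac12}+\Big(\ell^r\fint_{3Q}|f|^rdx\Big)^{\frac{p'}{2r}}\right]
\end{equation}
for every cube $Q$ of side $\ell$ with $3Q\Subset\Omega$ and $\|g\|_{L^n(3Q)}\le\varepsilon_0$.
\end{thm}

To our knowledge this is new already for $p=2$ and $g=0$. It then says that, for every Lipschitz and strongly monotone vector field $a$ and every $u\in W^{1,2}_\loc$,
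$$\dv a(Du)\in L^r_\loc\iff u\in W^{2,r}_\loc,\qquad \frac{2n}{n+2}<r<2,$$
with a range that does not depend on the ellipticity ratio. For $p<2$ it lowers the exponent needed for $u\in W^{2,p}_\loc$ from $r_1$ to $\frac{np}{n(p-1)+p(2-p)}$; see Corollary \ref{C1}. Section \ref{Scounter} shows that $s$ is optimal, and that for $r<r_0$ estimate \eqref{est1} fails even with $s=1$.

The assumption $g\in L^n$ is not needed for the existence of the derivatives either.

\begin{thm}\label{T2}
Let $u\in W^{1,p}_\loc(\Omega,\R^N)$ be a weak solution of \eqref{system} under \eqref{A1}--\eqref{A3}, with
$$f\in L^{r_0}_\loc(\Omega)\qquad\text{and}\qquad g\in L^q_\loc(\Omega),\quad 2\le q\le n.$$
If $q<n$, then $V_p(Du)\in W^{1,\frac{2q}{q+2}}_\loc(\Omega)$. If $q=n$, then $DV_p(Du)\in L^{\frac{2n}{n+2},\infty}_\loc(\Omega)$.
\end{thm}

In particular, $W^{1,2}$ coefficients give $V_p(Du)\in W^{1,1}_\loc$ in every dimension. This fails for all $q<2$, already for linear scalar equations.

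For a priori bounded minimizers, the assumptions of the $L^2$ theory can be made independent of the dimension \cite{CKP,GP}. In \cite{CGP} they are $f\in L^{\frac{p+2}p}$ and $g\in L^{p+2}$. That result too is the endpoint of a scale.

\begin{thm}\label{T3}
Let $u\in W^{1,p}_\loc(\Omega,\R^N)\cap L^\infty_\loc(\Omega)$ be a weak solution of \eqref{system} under \eqref{A1}--\eqref{A3}, with
$$f\in L^r_\loc(\Omega),\qquad g\in L^{pr}_\loc(\Omega),\qquad \frac n{n+2}\cdot\frac{p+2}p<r<\frac{p+2}p.$$
Then $V_p(Du)\in W^{1,s}_\loc(\Omega)$ with $s=\frac{2pr}{p+2}$. If $Q$ is a cube of side $\ell$, $3Q\Subset\Omega$, $M>0$ and $|u|\le M$ in $3Q$, then
\begin{multline}\label{est3}
\fint_Q\left[\left(M|DV_p(Du)|\right)^s+|Du|^{pr}\right]dx\\
\le c\Big(\frac M\ell\Big)^{pr}+c\Big(\fint_{3Q}(\mu+|Du|)^pdx\Big)^r+c\fint_{3Q}\left[(M|f|)^r+(Mg)^{pr}\right]dx.
\end{multline}
\end{thm}

The proofs use difference quotients whose step varies from point to point. The classical method rests on the identity
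$$\int\left[\langle\sigma(y+z)-\sigma(y),Du(y+z)-Du(y)\rangle+f(y)\cdot\big(u(y+z)+u(y-z)-2u(y)\big)\right]dy=0,$$
valid up to boundary terms, where $\sigma=a(x,Du)$. We show that the integrand, divided by $|z|^2$, is also almost conserved \emph{locally} when $z$ is halved. The step can therefore be refined where the data are small and kept fixed where they are large. If it varies slowly, all the errors are absorbed at once, and no constant is lost from one scale to the next. Neither a comparison problem nor an approximation of the system is needed. The remaining tools are classical: Calder\'on's maximal function \cite{C}, good-$\lambda$ inequalities \cite{BG}, shifted $N$-functions \cite{DE} and Hedberg's interpolation argument \cite{He}. We do not treat $p>2$ or regularity up to the boundary.

Section \ref{Sprel} collects notation and preliminary results. Section \ref{Smain} contains the estimate on which all three theorems rest. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{Sproof}, the counterexamples are in Section \ref{Scounter}, and Theorem \ref{T3} is proved in Section \ref{Sbounded}.

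\section{Preliminary results}\label{Sprel}

Constants $c$ depend only on $n,N,p,\nu,L$ and the integrability exponents. Further dependencies are shown by subscripts. We set $2_*=\frac{2n}{n+2}>1$.

Cubes have sides parallel to the axes. We denote by $P_h(x)$ the cube with centre $x$ and side $h$, by $\ell(P)$ and $x_P$ the side and centre of $P$, and by $tP$ the concentric cube of side $t\ell(P)$. We write $|\cdot|_\infty$ for the maximum norm, and
$$w_P=\fint_Pw\,dx,\qquad\|w\|_{t;P}=\Big(\fint_P|w|^tdx\Big)^{1/t}.$$

Given a cube $Q_0$ of side $\ell_0$, a \emph{dyadic cube} is one obtained from $Q_0$ by repeated bisection, $Q_0$ included. If $\Lambda\ge0$ is a function of cubes and $J\in\mathbb N$, we define, for a.e.\ $x\in Q_0$,
$$\Lambda^*_J(x)=\max\left\{\Lambda(3Q):\ Q\text{ dyadic},\ x\in Q,\ \ell(Q)\ge2^{-J}\ell_0\right\},\qquad\Lambda^*=\sup_J\Lambda_J^*.$$
Each $\Lambda_J^*$ takes finitely many values, which justifies the absorptions made below. If $\Lambda(P)=\|w\|_{\gamma;P}$, the Hardy--Littlewood theorem gives
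\begin{equation}\label{HL}
\Lambda^*\in L^{\gamma,\infty}(Q_0),\qquad\|\Lambda^*\|_{t;Q_0}\le c\|w\|_{t;3Q_0}\quad\text{for }t>\gamma.
\end{equation}

\subsection{Finite differences and mean oscillations}

For $z\in\R^n$ let $\Delta_zw(y)=w(y+z)+w(y-z)-2w(y)$. This operator is symmetric, commutes with derivatives, vanishes on affine maps, and satisfies
\begin{equation}\label{double}
\Delta_{2z}=4\Delta_z+\Delta_z\Delta_z.
\end{equation}
For a square integrable map $W$ put
$$\omega(P)=\ell(P)^{-1}\|W-W_P\|_{2;P}.$$

\begin{lemma}\label{Losc}
\emph{(a)} If $0<h\le\ell(P)$, then $\omega(P)^2\le c(n)\fint_P\omega(P_h(y))^2dy$.

\emph{(b)} If $\omega^*\in L^1(Q_0)$, then $W\in W^{1,1}(Q_0)$ and $|DW|\le c\,\omega^*$ a.e.\ in $Q_0$.
\end{lemma}

\begin{proof}
Let $W^h$ be the convolution of $W$ with a standard mollifier supported in $P_{h/2}(0)$. Then
$$|DW^h(y)|\le c\,\omega(P_h(y)),\qquad\fint_{P_{h/2}(y)}|W-W^h|^2dx\le ch^2\omega(P_h(y))^2.$$
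Integrate the second inequality over $y\in P$. Since $|P_{h/2}(x)\cap P|\ge2^{-n}|P_{h/2}(x)|$ for $x\in P$, we get $\int_P|W-W^h|^2\le ch^2\int_P\omega(P_h(y))^2dy$. Poincar\'e's inequality for $W^h$ on $P$ now gives (a).

For $h=2^{-J}\ell_0$, the first inequality gives $|DW^h|\le c\,\omega^*$ in $Q_0$. Hence (b) follows by weak compactness in $L^1$.
\end{proof}

\subsection{Auxiliary functions}

For $m\ge0$ let $\phi_m(t)=\int_0^t(m+\tau)^{p-2}\tau\,d\tau$. This function is convex, and, uniformly in $m$,
\begin{equation}\label{phi}
\phi_m(t)\simeq t\phi_m'(t)\simeq\min\{m^{p-2}t^2,t^p\},\qquad\phi_m'(t)t'\le\varepsilon\phi_m(t')+c_\varepsilon\phi_m(t)
\end{equation}
for every $\varepsilon>0$. For $m=0$ the minimum is read as $t^p$. The map $V_p$ is a bijection, $(\mu+|\xi|)^{p/2}\simeq\mu^{p/2}+|V_p(\xi)|$, and (see \cite{AF,DE})
\begin{equation}\label{V}
|V_p(\xi)-V_p(\zeta)|^2\simeq\left(\mu^2+|\xi|^2+|\zeta|^2\right)^{\frac{p-2}2}|\xi-\zeta|^2\simeq\phi_{\mu+|\zeta|}(|\xi-\zeta|).
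\end{equation}
From now on
$$W=V_p(Du),\qquad\sigma=a(x,Du),\qquad E(P)=\|\mu+|Du|\|_{p;P}^{p/2}.$$
In particular, $\ell(P)\omega(P)\le cE(P)$.

\begin{lemma}\label{LV}
\emph{(a)} If $P$ has side $\ell$, $\xi=(Du)_P$ and $m=\mu+|\xi|$, then
$$\fint_P\phi_m(|Du-\xi|)\,dx\simeq\ell^2\omega(P)^2,\qquad E(P)\le cm^{p/2}+c\,\ell\,\omega(P).$$

\emph{(b)} If $Q\subset Q'$ are dyadic, then, summing over dyadic cubes $R$,
$$E(3Q)\le cE(3Q')+c\sum_{Q\subset R\subset Q'}\ell(R)\,\omega(3R).$$

\emph{(c)} If $W\in W^{1,1}_\loc$ and $(\mu+|Du|)^{\frac{2-p}2}|DW|\in L^t_\loc$ with $t\ge1$, then $u\in W^{2,t}_\loc$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $V_p(\zeta)=W_P$. By \eqref{V} and Jensen's inequality for $\phi_{\mu+|\zeta|}$, we have $|V_p(\xi)-W_P|\le c\,\ell\,\omega(P)$. Thus $\|W-V_p(\xi)\|_{2;P}\simeq\ell\,\omega(P)$, which gives (a).

For (b), start from $E(3Q)\le c(\mu^{p/2}+|W_{3Q}|+\ell(Q)\omega(3Q))$. If $R'$ is a child of $R$, then $|W_{3R'}-W_{3R}|\le c\,\ell(R)\omega(3R)$, and it suffices to add these inequalities.

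Finally, by \eqref{V} the inverse of $V_p$ is locally Lipschitz. So $Du$ is absolutely continuous on almost every line parallel to the axes, with derivatives bounded by $c(\mu+|Du|)^{\frac{2-p}2}|DW|$. This proves (c).
\end{proof}

\section{A preliminary higher differentiability result}\label{Smain}

In this section $u$ solves \eqref{system}, $3Q_0\Subset\Omega$, $g\in L^{2_*}(3Q_0)$ and $f\in L^\gamma(3Q_0)$. We treat two cases together:
\begin{itemize}
\item[(U)] $\gamma=r_0$, and we put $M=\infty$;
\item[(B)] $\gamma=\frac{n(p+2)}{p(n+2)}$, and $|u|\le M$ in $3Q_0$, with $0<M<\infty$.
\end{itemize}
The conjugate exponent is $\gamma'=p^*$ in case (U) and $\gamma'=\frac{p+2}{2p}p^*$ in case (B). In both cases $\gamma'\le2^*$. By density, \eqref{system} can be tested with every $W^{1,p}$ map compactly supported in $3Q_0$, provided in case (B) that it is bounded.

For a cube $P\subset3Q_0$ of side $\ell$ define
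$$\ff(P)=\|f\|_{\gamma;P},\qquad\g(P)=\|g\|_{2_*;P},\qquad\mm(P)=\mu+\min\left\{\|Du\|_{1;P},\,M/\ell\right\},$$
and
\begin{equation}\label{G}
G=\g\,\mm^{\frac p2}+\ff\,\mm^{\frac{2-p}2}+G_0,\qquad
G_0=\begin{cases}\ell^{-1}(\ell\,\ff)^{\frac{p'}2}&\text{in case (U)},\\ M^{\frac{2-p}{2p}}\,\ff^{\frac{p+2}{2p}}&\text{in case (B)}.\end{cases}
\end{equation}
We also put $\Theta=\omega^2+G^2$. Clearly,
\begin{equation}\label{doubling}
P\subset P',\ \ \ell(P')\le K\ell(P)\quad\Longrightarrow\quad\omega(P)\le c_K\omega(P'),\ \ G(P)\le c_KG(P').
\end{equation}

\begin{thm}\label{Tmain}
For $1\le s<2$ and every $J$,
\begin{equation}\label{main}
\|\omega_J^*\|_{s;Q_0}\le c\,\omega(3Q_0)+c\,\|G_J^*\|_{s;Q_0},
\end{equation}
with $c$ independent of $J$. The same holds for the normalized $L^{s,\infty}$ quasi-norms.
\end{thm}

We begin with estimates on a single cube. Let
$$\B(y,y')=\langle\sigma(y)-\sigma(y'),Du(y)-Du(y')\rangle.$$

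\begin{lemma}\label{Lcube}
Let $P\subset3Q_0$ have side $\ell$, and let $w=u-u_P-(Du)_P(x-x_P)$.

\emph{(a)} We have $\ell^{-2}\fint_P\fint_P\B\,dy\,dy'\ge c^{-1}\omega(P)^2-c\,G(P)^2$.

\emph{(b)} There are a constant matrix $\sigma_0$ and a function $\Psi\ge0$, with $\fint_P\Psi\le c\,\ell^2\Theta(P)$, such that for $y,y'\in P$ outside a null set
$$|\sigma(y)-\sigma_0|\left(|Dw(y')|+\ell^{-1}|w(y')|\right)\le\Psi(y)+\Psi(y').$$

\emph{(c)} For every $\varepsilon>0$, $\ \ell^{-2}\|f\|_{\gamma;P}\|w\|_{\gamma';P}\le\varepsilon\,\omega(P)^2+c_\varepsilon G(P)^2$.
\end{lemma}

\begin{proof}
We omit the argument $P$. Let $\xi=(Du)_P$ and $m=\mu+|\xi|$. In case (B), integration along lines gives $|\xi|\le cM/\ell$, and so $|w|\le cM$. Thus $m\le c\,\mm$ in both cases.

Put $\sigma_0=(a(\cdot,\xi))_P$ and $b=m^{2-p}|a(\cdot,\xi)-\sigma_0|$. By \eqref{A2}, $|a(\cdot,\xi)|\le cm^{p-1}$. Hence $b\le cm$ and
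$$|a(\cdot,\xi)-\sigma_0|\le c\,\phi_m'(b),\qquad|\sigma-a(\cdot,\xi)|\le c\,\phi_m'(|Dw|).$$
By \eqref{A3} and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{coef}
\fint_P\phi_m(b)\le cm^{2-p}\fint_P|a(\cdot,\xi)-\sigma_0|^2\le c\,\ell^2\g^2m^p\le c\,\ell^2G^2.
\end{equation}
Since $Dw$ has mean zero, \eqref{A1} gives
$$\fint_P\fint_P\B=2\fint_P\langle\sigma-\sigma_0,Dw\rangle\ge c^{-1}\fint_P\phi_m(|Dw|)-c\fint_P\phi_m'(b)|Dw|.$$
Now (a) follows from \eqref{phi}, \eqref{coef} and Lemma \ref{LV}(a).

Since $w$ has mean zero, $|w(x)|\le c\int_P|x-y|^{1-n}|Dw(y)|dy=w_1(x)+w_2(x)$, where $w_1$ and $w_2$ are the contributions of $\{|Dw|\le m\}$ and $\{|Dw|>m\}$. The Hardy--Littlewood--Sobolev inequality, \eqref{phi} and Lemma \ref{LV}(a) give
\begin{equation}\label{w12}
\|w_1\|_{2^*;P}\le c\,\ell^2m^{\frac{2-p}2}\omega,\qquad\|w_2\|_{p^*;P}\le c\,\ell\,(\ell\omega)^{\frac2p}.
\end{equation}
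In particular $\fint_P\phi_m(|w|/\ell)\le c\,\ell^2\omega^2$. Therefore (b) holds with
$$\Psi=c\left[\phi_m(|Dw|)+\phi_m(|w|/\ell)+\phi_m(b)\right].$$

In case (U), \eqref{w12} gives
$$\ell^{-2}\ff\,\|w\|_{\gamma';P}\le c\,\ff\,m^{\frac{2-p}2}\omega+c\,\ell^{-2}(\ell\,\ff)(\ell\omega)^{\frac2p}.$$
In case (B), we have $|w|\le w_1+\min\{w_2,cM\}\le w_1+cM^{\frac{2-p}{p+2}}w_2^{\frac{2p}{p+2}}$, so that
$$\ell^{-2}\ff\,\|w\|_{\gamma';P}\le c\,\ff\,m^{\frac{2-p}2}\omega+c\,\ff\,M^{\frac{2-p}{p+2}}\omega^{\frac4{p+2}}.$$
In both cases Young's inequality yields (c).
\end{proof}

We now introduce the quantity that is almost conserved across scales. Set
$$e_z(y)=\B(y+z,y)+f(y)\cdot\Delta_zu(y),\qquad H_h(x)=\frac1{h^2}\fint_{P_h(x)}\fint_{P_h(x)}e_{y'-y}(y)\,dy\,dy'.$$

\begin{lemma}\label{LH}
If $P_{5h}(x)\subset3Q_0$, then $|H_h(x)|\le c\,\Theta(P_{5h}(x))$ and, for every $\varepsilon>0$,
\begin{equation}\label{lower}
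H_h(x)\ge c^{-1}\omega(P_h(x))^2-\varepsilon\,\omega(P_{5h}(x))^2-c_\varepsilon G(P_{5h}(x))^2.
\end{equation}
Let $\eta$ be Lipschitz, compactly supported, and locally constant outside a closed set $\Sigma$. Assume that $P_{10h}(x)\subset3Q_0$ for $x\in\Sigma\cup\operatorname{supp}\eta$. Then
\begin{equation}\label{conservation}
\left|\int\eta\,(H_{2h}-H_h)\,dx\right|\le c\,h\,\|D\eta\|_\infty\int_{\Sigma^{2h}}\Theta(P_{5h}(x))\,dx,
\end{equation}
where $\Sigma^t$ is the closed $t$-neighbourhood of $\Sigma$ in the maximum norm.
\end{lemma}

\begin{proof}
For $|z|_\infty\le h$ put
\begin{align*}
R_z(y)={}&|e_z(y)|+|e_{2z}(y)|+|\B(y+z,y-z)|+|\B(y,y-z)|\\
&+h^{-1}|\Delta_z\sigma(y)||\Delta_zu(y)|+\sum_\pm|f(y)||\Delta_zu(y\pm z)|.
\end{align*}
If $y\in P_h(x)$, all the points involved lie in $P=P_{5h}(x)$. No term changes if $u$ and $\sigma$ are replaced by the maps $w$ and $\sigma-\sigma_0$ of Lemma \ref{Lcube}. So parts (b) and (c) of that lemma, with H\"older's inequality, give
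\begin{equation}\label{R}
\fint_{P_h(x)}R_z\,dy\le ch^2\Theta(P_{5h}(x)).
\end{equation}
This proves the bound for $|H_h|$. In the same way, the part of $H_h(x)$ that contains $f$ is bounded by $ch^{-2}\|f\|_{\gamma;P}\|w\|_{\gamma';P}$. Thus \eqref{lower} follows from part (a) on $P_h(x)$ and part (c) on $P$.

To prove \eqref{conservation}, we use the parallelogram identity
$$\B(y+z,y-z)=2\B(y+z,y)+2\B(y,y-z)-\langle\Delta_z\sigma,D\Delta_zu\rangle(y).$$
Testing \eqref{system} with $\Delta_z(\eta\Delta_zu)$ gives
$$\int\eta\,\langle\Delta_z\sigma,D\Delta_zu\rangle=\int f\cdot\Delta_z(\eta\Delta_zu)-\int\langle\Delta_z\sigma,\Delta_zu\otimes D\eta\rangle.$$
Combining these two identities with \eqref{double}, and translating variables, we obtain
\begin{align*}
\int\eta\,(e_{2z}-4e_z)={}&\int\big(\eta(y-z)-\eta(y)\big)\big[\B(y+z,y-z)-2\B(y,y-z)\big]dy\\
&+\int\langle\Delta_z\sigma,\Delta_zu\otimes D\eta\rangle\,dy\\
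&-\sum_\pm\int\big(\eta(y\pm z)-\eta(y)\big)f(y)\cdot\Delta_zu(y\pm z)\,dy.
\end{align*}
The right-hand side is bounded in absolute value by
\begin{equation}\label{err}
c\,h\,\|D\eta\|_\infty\int_{\Sigma^h}R_z\,dy.
\end{equation}
On the other hand, with $z=h(X-Y)$,
$$\int\eta\,(H_{2h}-H_h)=\frac1{4h^2}\int_{P_1(0)}\int_{P_1(0)}\int\big[\eta(y-2hY)e_{2z}(y)-4\eta(y-hY)e_z(y)\big]dy\,dX\,dY.$$
Replacing both translates of $\eta$ by $\eta(y)$ changes the inner integral by at most \eqref{err}. Finally, $\int_{\Sigma^h}R_z\le\int_{\Sigma^{2h}}\fint_{P_h(x)}R_z\,dy\,dx$, and \eqref{R} gives \eqref{conservation}.
\end{proof}

The next proposition is the central step. It is an $L^2$ estimate in which the data are controlled only on and above a given family of cubes.

\begin{proposition}\label{Pkey}
Let $\lambda>0$, and let $\mathcal Q$ be a finite family of dyadic cubes such that the cubes $5Q$, $Q\in\mathcal Q$, are pairwise disjoint. Assume that $G(3Q')\le\lambda$ for every dyadic cube $Q'$ containing a member of $\mathcal Q$. Then
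$$\sum_{Q\in\mathcal Q}\omega(3Q)^2|Q|\le c\,T,\qquad T=\left(\omega(3Q_0)^2+\lambda^2\right)|Q_0|.$$
\end{proposition}

\begin{proof}
By \eqref{doubling}, the cubes with $\ell(Q)>\ell_0/8$ contribute at most $cT$. We discard them, and assume that some cube remains.

\medskip
\textbf{Step 1: the choice of the step.}
Define
$$d(x)=\min_{Q\in\mathcal Q}\left(\ell(Q)+|x-x_Q|_\infty\right).$$
This function is $1$-Lipschitz for the maximum norm and has a positive minimum. Since the cubes $5Q$ are disjoint,
\begin{equation}\label{dQ}
\ell(Q)\le d\le\tfrac52\ell(Q)\quad\text{on }3Q,\qquad Q\in\mathcal Q.
\end{equation}
Let $0<\theta\le\frac1{40}$, to be fixed later. For $k\ge3$ put
$$\rho_k=2^{-k}\ell_0,\qquad h_k=\theta\rho_k,\qquad A_k=\{\rho_k/2\le d\le4\rho_k\}.$$
The sets $A_k$ have bounded overlap and are empty for large $k$.

Suppose that $d(x)\le4\rho_k$. Take $Q\in\mathcal Q$ attaining the minimum in $d(x)$, and let $Q'$ be its dyadic ancestor of side $8\rho_k$. Then $P_{8\rho_k}(x)\subset3Q'\subset3Q_0$. Hence all cubes used below lie in $3Q_0$, and by \eqref{doubling}
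\begin{equation}\label{Gsmall}
G(P_{5h_k}(x))\le c_\theta\lambda\qquad\text{whenever }d(x)\le4\rho_k.
\end{equation}
Consider the finite quantity
$$S=\sum_{k\ge3}\int_{A_k}\omega(P_{5h_k}(x))^2dx.$$
If $Q\in\mathcal Q$ has side $\rho_k$, then $3Q\subset A_k$ by \eqref{dQ}. So Lemma \ref{Losc}(a) gives $\sum_{\mathcal Q}\omega(3Q)^2|Q|\le cS$, and it suffices to prove that $S\le cT$.

Let $\eta_k=\min\{1,(2-d/\rho_k)_+\}$ and $\psi_k=\eta_k-\eta_{k+1}\ge0$. The function $\psi_k$ is $2/\rho_k$-Lipschitz and vanishes unless $\rho_k/2<d<2\rho_k$. Moreover $\sum_{k\ge3}\psi_k=\eta_3$, with at most two nonzero terms at each point. Put
$$\mathcal W(x)=\sum_{k\ge3}\psi_k(x)\,\omega(P_{h_k}(x))^2.$$

\medskip
\textbf{Step 2: $S$ is controlled by $\mathcal W$.}
Let $k\ge5$ and $x\in A_k$. Then $\eta_3(x)=1$, so $\psi_j(x)\ge\frac12$ for some $j\ge3$. Necessarily $\rho_k/2\le\rho_j\le4\rho_k$. Thus $h_j\le5h_k$, and $\psi_j\ge\frac12-10\theta\ge\frac14$ on $P_{5h_k}(x)$. Lemma \ref{Losc}(a) gives
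$$\omega(P_{5h_k}(x))^2\le c\fint_{P_{5h_k}(x)}\mathcal W\,dy.$$
These cubes lie in the sets $\{\rho_k/4\le d\le5\rho_k\}$, which have bounded overlap. We integrate over $A_k$ and sum over $k\ge5$. The terms $k=3,4$ are estimated by \eqref{doubling}. The result is
\begin{equation}\label{SW}
S\le c\int\mathcal W\,dx+c_\theta T,
\end{equation}
where $c$ does not depend on $\theta$.

\medskip
\textbf{Step 3: summation over the scales.}
Since $\eta_k=0$ for large $k$ and $h_{k-1}=2h_k$, summation by parts gives
$$\sum_{k\ge3}\int\psi_kH_{h_k}=\int\eta_3H_{h_3}+\sum_{k\ge4}\int\eta_k\,(H_{h_k}-H_{2h_k}).$$
The first term on the right is at most $c_\theta T$, by Lemma \ref{LH}, \eqref{doubling} and \eqref{Gsmall}. To the others we apply \eqref{conservation} with $\Sigma=\{\rho_k\le d\le2\rho_k\}$. Here $\Sigma^{2h_k}\subset A_k$ and $h_k\|D\eta_k\|_\infty\le c\,\theta$. By \eqref{Gsmall} and $\sum_k|A_k|\le c|Q_0|$, we find
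$$\sum_{k\ge3}\int\psi_kH_{h_k}\le c\,\theta S+c_\theta T.$$
Since $\psi_k\le1$ and $\psi_k$ vanishes outside $A_k$, the lower bound \eqref{lower} now yields
$$\int\mathcal W\,dx\le c\,(\theta+\varepsilon)S+c_{\theta,\varepsilon}T.$$
Insert this in \eqref{SW}, and fix $\theta$ and $\varepsilon$ so small that $S$ is absorbed. This proves $S\le cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $\lambda>\omega(3Q_0)$ and $K\ge1$. The set $\{\omega_J^*>\lambda\}$ is the disjoint union of the maximal dyadic cubes $R$ with $\ell(R)\ge2^{-J}\ell_0$ and $\omega(3R)>\lambda$. Each such $R$ has a parent, so $\omega(3R)\le c\lambda$ by \eqref{doubling}.

Fix $R$ and let $Z=\{x\in R:\ \omega^*_J(x)>K\lambda,\ G_J^*(x)\le\lambda\}$. Almost every $x\in Z$ lies in a dyadic cube $Q$ with $\ell(Q)\ge2^{-J}\ell_0$ and $\omega(3Q)>K\lambda$. By maximality $Q\subset R$, and $G(3Q')\le\lambda$ for all dyadic $Q'\supset Q$. From these finitely many cubes, Vitali's lemma selects a family $\mathcal Q$ such that the cubes $5Q$ are disjoint and the cubes $15Q$ cover $Z$. Proposition \ref{Pkey}, with $R$ in place of $Q_0$, gives
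$$K^2\lambda^2|Z|\le c\sum_{Q\in\mathcal Q}\omega(3Q)^2|Q|\le c\lambda^2|R|.$$
Summing over $R$, we obtain
\begin{equation}\label{goodlambda}
|\{\omega_J^*>K\lambda\}|\le cK^{-2}|\{\omega_J^*>\lambda\}|+|\{G_J^*>\lambda\}|.
\end{equation}
Integration against $\lambda^{s-1}d\lambda$ gives
$$\|\omega_J^*\|_{s;Q_0}^s\le K^s\omega(3Q_0)^s+cK^{s-2}\|\omega_J^*\|_{s;Q_0}^s+K^s\|G_J^*\|_{s;Q_0}^s.$$
As $s<2$, a large $K$ yields \eqref{main}. For the weak estimate, multiply \eqref{goodlambda} by $(K\lambda)^s$ and take the supremum.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{Sproof}

We use case (U). For $r_0\le r<r_1$, let $s(r)$ be the exponent of Theorem \ref{T1}, so that $s(r_0)=2_*$. With $s=s(r)$, one checks that
\begin{equation}\label{exponents}
\frac1s=\frac1n+\frac1{s^*}=\frac1r+\frac{2-p}p\cdot\frac1{s^*},\qquad\frac p2s^*=(p-1)r^*,\qquad\frac rs=\frac{p'}2-\frac rn\Big(\frac{p'}2-1\Big).
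\end{equation}
Put $f_r=\|f\|_{r;3Q_0}$. By H\"older's inequality, $\ff(3Q)\le(\ell_0/\ell(Q))^{n/r}f_r$ for dyadic $Q$. We use this to bound $\ell(Q)$ in the definition of $G_0$. Since $p'\ge2$, the last identity in \eqref{exponents} gives
\begin{equation}\label{G0}
\ell_0G_0^*\le c\,(\ell_0f_r)^{\frac{p'}2}\left(\ff^*/f_r\right)^{\frac r{s(r)}}.
\end{equation}
If $f_r=0$, both sides are understood to be zero.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $3Q_0\Subset\Omega$, $s=s(r)$, and
$$Y=E(3Q_0)+\ell_0\|\omega_J^*\|_{s;Q_0}<\infty.$$

\textbf{Step 1: the gradient.}
If $R$ is dyadic and $\ell(R)\ge2^{-J}\ell_0$, then $\omega(3R)\le\fint_R\omega_J^*$. Also, the sum of $\ell(R)^{1-n}$ over the dyadic cubes containing both $x$ and $y$ is at most $c|x-y|^{1-n}$. Since $\mm^{p/2}\le E$, Lemma \ref{LV}(b) with $Q'=Q_0$ gives
$$\mm_J^*(x)^{\frac p2}\le cE(3Q_0)+c\int_{Q_0}\frac{\omega_J^*(y)}{|x-y|^{n-1}}\,dy.$$
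As $1<s<n$, the Hardy--Littlewood--Sobolev inequality implies
\begin{equation}\label{mY}
\big\|(\mm_J^*)^{\frac p2}\big\|_{s^*;Q_0}\le cY.
\end{equation}

\textbf{Step 2: the absorption.}
We estimate the three terms in \eqref{G} by H\"older's inequality with the exponents \eqref{exponents}, using \eqref{HL}, \eqref{G0} and \eqref{mY}. Here \eqref{HL} applies because $r>r_0$ and $n>2_*$. Theorem \ref{Tmain} then gives
$$Y\le cE(3Q_0)+c\,\|g\|_{L^n(3Q_0)}Y+c\,\ell_0f_r\,Y^{\frac{2-p}p}+c\,(\ell_0f_r)^{\frac{p'}2}.$$
If $\|g\|_{L^n(3Q_0)}\le\varepsilon_0$ with $\varepsilon_0$ small, Young's inequality yields
$$Y\le cE(3Q_0)+c\,(\ell_0f_r)^{\frac{p'}2}.$$
Let $J\to\infty$. Lemma \ref{Losc}(b) gives $W\in W^{1,s}(Q_0)$ and \eqref{est1}. Since $|Du|\le\mm^*$ a.e., \eqref{mY} and \eqref{exponents} give $Du\in L^{(p-1)r^*}(Q_0)$. Every point of $\Omega$ is the centre of a cube with $\|g\|_{L^n(3Q_0)}\le\varepsilon_0$, so the proof is complete.
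\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $3Q_0\Subset\Omega$. By \eqref{HL},
$$\mm^*\in L^p(Q_0),\qquad\g^*\in L^q(Q_0),\qquad\ff^*\in L^{r_0,\infty}(Q_0).$$
Hence $\g^*(\mm^*)^{p/2}\in L^{\frac{2q}{q+2}}$. Since $\frac1{r_0}+\frac{2-p}{2p}=\frac1{2_*}$, H\"older's inequality in weak spaces gives $\ff^*(\mm^*)^{\frac{2-p}2}\in L^{2_*,\infty}$. By \eqref{G0} with $r=r_0$, also $G_0^*\in L^{2_*,\infty}$.

If $q<n$, then $1\le\frac{2q}{q+2}<2_*$, and so $G^*\in L^{\frac{2q}{q+2}}(Q_0)$. If $q=n$, then $G^*\in L^{2_*,\infty}(Q_0)$. Theorem \ref{Tmain} and Lemma \ref{Losc}(b) give the conclusion.
\end{proof}

Theorem \ref{T1}, H\"older's inequality and Lemma \ref{LV}(c) have the following consequence.

\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T1}, let $t=\frac{n(p-1)r}{n-(2-p)r}$. If $t\ge1$, then $u\in W^{2,t}_\loc(\Omega)$. In particular, for $1<p<2$,
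$$f\in L_\loc^{\frac{np}{n(p-1)+p(2-p)}}(\Omega),\quad g\in L^n_\loc(\Omega)\qquad\Longrightarrow\qquad u\in W^{2,p}_\loc(\Omega).$$
\end{corollary}

\section{Counterexamples}\label{Scounter}

All the examples are variational and have $\mu=0$.

\subsection{The exponent $s$}
We use the radial functions of \cite{CGP}. For $u=|x|^{1-\kappa}$, with $0<\kappa<n/p$ and $\kappa\ne1$,
$$\big|\dv(|Du|^{p-2}Du)\big|=c|x|^{-\kappa(p-1)-1},\qquad|DV_p(Du)|=c|x|^{-\frac{\kappa p}2-1}.$$
The datum is in $L^r_\loc$ if $\kappa(p-1)+1<n/r$. For $r_0<r<r_1$ the limiting value of $\kappa$ lies in $(0,n/p)$ and satisfies $\frac{\kappa p}2+1=\frac n{s(r)}$. Hence $s$ cannot be increased in Theorem \ref{T1}.

\subsection{The exponent $r_0$}
The obstruction is a homogeneous solution of infinite energy. The idea of using such solutions for convex integrands goes back to \v Sver\'ak and Yan \cite{SY}.

\begin{proposition}
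Let $1<p\le2$, $1\le r<r_0$, $N=n$ and $Q=(-2,2)^n$. There are an autonomous integrand $F$, whose gradient satisfies \eqref{A1} and \eqref{A2}, and local minimizers $u_j$ of \eqref{energy} in $\R^n$, with bounded data $f_j$, such that
$$Du_j\to0\ \text{ in }L^p_\loc,\qquad f_j\to0\ \text{ in }L^r_\loc,\qquad\liminf_{j\to\infty}\int_Q|DV_p(Du_j)|\,dx>0.$$
\end{proposition}

\begin{proof}
Since $n/r_0=n/p'+1$, we can choose $\kappa\in(n/p,n)$ so close to $n/p$ that, with $\beta=\kappa(p-1)$ and $\alpha=\kappa p-n$,
\begin{equation}\label{kappa}
0<\alpha<\frac nr-\beta-1.
\end{equation}

\textbf{Step 1: the integrand.}
For $\xi\in\R^{n\times n}$, let $\xi^\circ$ be its trace-free part and $\tau(\xi)=\operatorname{tr}\xi/\sqrt n$. Let $v(x)=x|x|^{-\kappa}$, $e=x/|x|$ and $Z=(e\otimes e)^\circ$. Then $Dv=|x|^{-\kappa}\xi_e$ with $\xi_e=I-\kappa\,e\otimes e$, and
$$X:=|\xi_e^\circ|=\kappa\sqrt{\tfrac{n-1}n},\qquad\tau:=\tau(\xi_e)=\frac{n-\kappa}{\sqrt n}.$$
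From $\dv(|x|^{-\beta}e\otimes e)=(n-1-\beta)|x|^{-\beta-1}e$ and $\dv(|x|^{-\beta}I)=-\beta|x|^{-\beta-1}e$, we see that
\begin{equation}\label{field}
|x|^{-\beta}\Big(\frac Z{|Z|}+k_0\frac I{\sqrt n}\Big),\qquad k_0=\frac{(n-\beta)\sqrt{n-1}}\beta,
\end{equation}
is divergence free away from the origin. The inequality $k_0<X/\tau$ is equivalent to $\kappa+\beta>n$, which holds. Fix $k\in(k_0,X/\tau)$ and set
$$\delta=\frac{X-k\tau}{1+k^2}>0,\qquad\epsilon=\frac{(k-k_0)\delta}{\tau+k_0X}>0,\qquad\mathcal C=\{\xi:|\xi^\circ|\le k\tau(\xi)\}.$$
Define
$$\Phi(\xi)=\operatorname{dist}(\xi,\mathcal C)^2+\epsilon|\xi|^2,\qquad F=\Phi^{p/2},\qquad a=DF.$$
Since $\mathcal C$ is a convex cone, $\Phi$ is positively $2$-homogeneous and of class $C^{1,1}$, with $2\epsilon\le D^2\Phi\le2+2\epsilon$ a.e. By homogeneity and the Cauchy--Schwarz inequality, $D\Phi\otimes D\Phi\le2\Phi D^2\Phi$. Hence the eigenvalues of $D^2F(\xi)$ are comparable to $|\xi|^{p-2}$, and \eqref{A1} and \eqref{A2} hold.

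Near $\xi_e$, the distance to $\mathcal C$ equals $(|\xi^\circ|-k\tau(\xi))/\sqrt{1+k^2}$. Therefore
$$\tfrac12D\Phi(\xi_e)=-(\delta+\epsilon X)\frac Z{|Z|}-(k\delta-\epsilon\tau)\frac I{\sqrt n}.$$
By the choice of $\epsilon$, we have $k\delta-\epsilon\tau=k_0(\delta+\epsilon X)$. So $a(Dv)$ is a constant multiple of \eqref{field}, and $\dv a(Dv)=0$ away from the origin.

\medskip
\textbf{Step 2: periodic solutions.}
Let $v_1(x)=x\psi(x)$, where $\psi$ is smooth, positive, radial, and equal to $|x|^{-\kappa}$ for $|x|\ge1$. The gradient $Dv_1$ is even and never vanishes. So $\bar f=-\dv a(Dv_1)$ is bounded, odd, and supported in the closed unit ball. For $0<\rho<\frac12$, the map $v_\rho=\rho^{1-\kappa}v_1(\cdot/\rho)$ equals $v$ for $|x|\ge\rho$ and solves the system with datum $f^\rho=\rho^{-\beta-1}\bar f(\cdot/\rho)$.

Extend $f^\rho$ periodically with cell $Q$. It has mean zero, so \eqref{energy} has a periodic minimizer $u^\rho$. By convexity, $u^\rho$ is a local minimizer in $\R^n$.

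Let $\chi$ be a cut-off function supported in the unit ball and equal to $1$ for $|x|\le\frac12$, and let $A=\{\frac12<|x|<1\}$. For periodic $\varphi$, testing the system for $v_\rho$ with $\chi\varphi$ gives
$$\int_Q\langle a(D(\chi v_\rho))-a(Du^\rho),D\varphi\rangle=\int_A\langle a(D(\chi v))-\chi a(Dv),D\varphi\rangle-\int_A\langle a(Dv),\varphi\otimes D\chi\rangle.$$
The left-hand side does not change if a constant is added to $\varphi$. By Poincar\'e's inequality, it is therefore at most $C\|D\varphi\|_{L^p(A)}$, with $C$ independent of $\rho$. Take $\varphi=\chi v_\rho-u^\rho$, and let
$$I_\rho=\int_Q|V_p(Du^\rho)-V_p(D(\chi v_\rho))|^2dx.$$
By \eqref{A1} we get $I_\rho\le C(1+I_\rho)^{1/p}$, so $I_\rho\le C$. In particular, $\int_Q|Du^\rho|^p\le C\rho^{-\alpha}$.

The map $V_p(Dv)$ is homogeneous of degree $-(n+\alpha)/2$. So on $A_t=\{t<|x|<2t\}$, with $\rho\le t\le\frac14$,
$$\inf_\zeta\fint_{A_t}|V_p(Du^\rho)-\zeta|\,dx\ge C^{-1}t^{-\frac{n+\alpha}2}-Ct^{-\frac n2}.$$
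Fix $t$ so small that the right-hand side is positive. By Theorem \ref{T1}, $V_p(Du^\rho)\in W^{1,1}(Q)$. Poincar\'e's inequality then gives $\int_Q|DV_p(Du^\rho)|\ge c_0>0$ for all $\rho\le t$.

\medskip
\textbf{Step 3: rescaling.}
For large integers $j$, let $\rho=j^{-1/\alpha}$ and $u_j(x)=j^{-1-2/p}u^\rho(jx)$. The datum of $u_j$ is $f_j(x)=j^{(2-p)/p}f^\rho(jx)$. By periodicity and \eqref{kappa},
$$\int_Q|Du_j|^p\le Cj^{-2}\rho^{-\alpha}=\frac Cj,\qquad\|f_j\|_{L^r(Q)}\le Cj^{\frac{2-p}p}\rho^{\frac nr-\beta-1}\le Cj^{\frac{2-p}p-1}.$$
Both tend to zero, while $\int_Q|DV_p(Du_j)|\ge c_0$.
\end{proof}

\subsection{The exponent $q=2$}
Let $p=2$, $N=1$ and $1\le q<2$, and choose $\epsilon>0$ with $q(1+\epsilon)<2$. Use polar coordinates $(\varrho,\vartheta)$ in the plane $(x_1,x_2)$, with $\varrho<1$, and put
$$U(\varrho)=\int_0^\varrho t^{\epsilon-1}\left(2+\sin t^{-\epsilon}\right)dt,\qquad u=U(\varrho)\cos\vartheta.$$
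Let $A(x)$ be the symmetric matrix with eigenvalue $(2+\sin\varrho^{-\epsilon})^{-1}$ in the radial direction, $\epsilon\varrho^\epsilon/U(\varrho)$ in the angular direction, and $1$ in the remaining directions. All eigenvalues lie in $[\frac13,1]$, and $|DA|\le C\varrho^{-1-\epsilon}\in L^q_\loc$.

For $\varrho>0$ we have $\dv(ADu)=(\epsilon\varrho^{\epsilon-2}-\epsilon\varrho^{\epsilon-2})\cos\vartheta=0$. Since $u\in W^{1,2}_\loc$ and $\{\varrho=0\}$ has zero capacity, $u$ is a bounded local minimizer of $\int\langle ADw,Dw\rangle$. However,
$$U''=-\epsilon\varrho^{-2}\cos\varrho^{-\epsilon}+O(\varrho^{\epsilon-2}),$$
so $\int_0^1|U''|\varrho\,d\varrho=\infty$ and $Du\notin BV_\loc$. Thus Theorem \ref{T2} fails for $q<2$.

\section{The case of bounded minimizers: proof of Theorem \ref{T3}}\label{Sbounded}

We use case (B). A pointwise interpolation inequality takes the place of \eqref{mY}.

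\begin{proof}[Proof of Theorem \ref{T3}]
Let $3Q_0\Subset\Omega$ and $|u|\le M$ in $3Q_0$. Put $m_0=\mu+M/\ell_0$ and
$$U=m_0+(M\omega_J^*)^{\frac2{p+2}}.$$

\textbf{Step 1: the gradient.}
We claim that
\begin{equation}\label{mU}
\mm_J^*\le c\,U\qquad\text{a.e.\ in }Q_0.
\end{equation}
Let $Q\ni x$ be dyadic with $\ell(Q)\ge2^{-J}\ell_0$, and let $0<\rho\le\ell_0$. If $\rho\le\ell(Q)$, then $\mm(3Q)\le\mu+M/\rho$ by definition. Otherwise, let $Q'\supset Q$ be dyadic with $\rho/2<\ell(Q')\le\rho$. Then $|(Du)_{3Q'}|\le cM/\rho$, and we apply parts (a) and (b) of Lemma \ref{LV}. In both cases,
$$\mm(3Q)^{\frac p2}\le c\left[\mu^{\frac p2}+(M/\rho)^{\frac p2}+\rho\,\omega_J^*(x)\right].$$
The choice $\rho=\min\{\ell_0,(M^{p/2}/\omega_J^*(x))^{2/(p+2)}\}$ proves \eqref{mU}.

\medskip
\textbf{Step 2: the absorption.}
By \eqref{G}, \eqref{mU} and Young's inequality,
\begin{align*}
MG_J^*&\le cM\g^*U^{\frac p2}+cM\ff^*U^{\frac{2-p}2}+(M\ff^*)^{\frac{p+2}{2p}}\\
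&\le\varepsilon\,U^{\frac{p+2}2}+c_\varepsilon(M\g^*)^{\frac{p+2}2}+c_\varepsilon(M\ff^*)^{\frac{p+2}{2p}}.
\end{align*}
We have $s\frac{p+2}2=pr$, $\ 2_*<s<2$, $\ r>\gamma$ and $pr>2_*$. So Theorem \ref{Tmain} and \eqref{HL} give
$$\fint_{Q_0}U^{pr}\le c\,m_0^{pr}+c\big(M\omega(3Q_0)\big)^s+c\,\varepsilon^s\fint_{Q_0}U^{pr}+c_\varepsilon\fint_{3Q_0}\left[(Mg)^{pr}+(M|f|)^r\right].$$
For small $\varepsilon$ the third term is absorbed. By Young's inequality,
$$\big(M\omega(3Q_0)\big)^s\le c\Big(\frac M{\ell_0}E(3Q_0)\Big)^s\le c\Big(\frac M{\ell_0}\Big)^{pr}+cE(3Q_0)^{2r}.$$
Let $J\to\infty$. Since $|Du|\le\mm^*$ a.e., \eqref{mU} and Lemma \ref{Losc}(b) give \eqref{est3}.
\end{proof}

As before, H\"older's inequality and Lemma \ref{LV}(c) give the second derivatives of $u$.

\begin{corollary}
Under the assumptions of Theorem \ref{T3}, if $pr\ge2$, then $u\in W^{2,\frac{pr}2}_\loc(\Omega)$.
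\end{corollary}

\end{document}
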